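\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\al{\alpha}
\def\eps{\epsilon}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\la{\lambda}
\def\La{\Lambda}
\def\si{\sigma}
\def\Si{\Sigma}
\def\tits{\partial_{T}}
\def\geo{\partial_{\infty}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Parallel sets and higher rank]{Parallel sets and CAT(0) spaces of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Stadler. They assert that a locally compact, geodesically complete
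CAT(0) space of rank $n\geq 2$ is a symmetric space, a Euclidean building or a product in either of two situations:
all lines lie in $n$-flats and one $n$-flat is periodic; or $n=2$, the Tits diameter is $\pi$ and some group acts geometrically.
Both proofs rest on one elementary inequality between distances to parallel sets.
In rank 2, minimizing a Busemann function on a line replaces the asymptotic Plateau problem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main results}

By the theorem of Ballmann and Burns--Spatzier \cite{Ba,BS}, a Hadamard manifold of higher rank which has a quotient of finite volume
is symmetric or reducible. Ballmann and Buyalo conjectured a version for CAT(0) spaces \cite{BaBu}, in which Euclidean buildings join the list.
It was first verified for complexes of low dimension \cite{BB1,BB2} and for cube complexes \cite{CS}.
Stadler \cite{St} then obtained the two theorems below, which assume no polyhedral structure.
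The purpose of this paper is to simplify their proofs.

We keep the terminology of \cite{St}. The {\em rank} of a CAT(0) space $X$ is $\dim(\tits X)+1$, where $\tits X$ is the Tits boundary.
An isometric action is {\em geometric} if it is properly discontinuous and cocompact.
A flat is {\em periodic} if some group of isometries of $X$ preserves it and acts geometrically on it.
We call $X$ {\em rigid} if it is a Riemannian symmetric space, a Euclidean building or a non-trivial direct product.

\begin{introthm}[Stadler]\label{thm_A}
A locally compact, geodesically complete CAT(0) space of rank $n\geq 2$ is rigid, provided that it contains a periodic $n$-flat
and each of its complete geodesics is contained in an $n$-flat.
\end{introthm}

\begin{introthm}[Stadler]\label{thm_B}
A locally compact, geodesically complete CAT(0) space of rank $2$ is rigid, provided that its Tits boundary has diameter $\pi$
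and some group acts geometrically on it.
\end{introthm}

\subsection{Strategy and predecessors}

The framework is Stadler's. One looks for {\em regular points} of $\tits X$, that is, points near which $\tits X$ coincides with a round sphere
of top dimension, and shows that their antipodes are again regular. Exactly as in \cite{St}, the following two results then finish the proof.

\begin{thm}[Lytchak {\cite[Main Theorem]{Ly}}]\label{thm_lytchak}
A geodesically complete CAT(1) space of finite dimension is a spherical building or a non-trivial spherical join
as soon as it has a non-empty proper closed subset which contains all antipodes of its points.
\end{thm}

\begin{thm}[Leeb {\cite[Main Theorem]{Le}}]\label{thm_leeb}
A locally compact, geodesically complete CAT(0) space whose Tits boundary is a connected thick irreducible spherical building
is a symmetric space or a Euclidean building.
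\end{thm}

Beyond these we use standard comparison geometry, Bieberbach's theorem, and Swenson's theorem that an infinite group acting geometrically on a
locally compact CAT(0) space contains an axial isometry \cite[Theorem~11]{Sw}. All of them are inputs of \cite{St} as well.
No result of \cite{St} or of its sequels is assumed.

In \cite{St}, and in the later treatment \cite{StI}, the regular points for Theorem~\ref{thm_A} are found by building flat half-spaces out of sequences of
lower dimensional ones. The proof of Theorem~\ref{thm_B} in \cite{St,StIII} depends on a Half-Plane Lemma, which is established with metric currents
by solving a relative version of the asymptotic Plateau problem of Kleiner--Lang.
Earlier, Ricks \cite{Ri} had treated rank 2 under the additional assumption that the action on the ideal boundary is not minimal.

Very recently, Cavallucci, Lytchak and Stadler \cite{CLS1} settled the conjecture for geometric actions in every rank.
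Their theorem contains Theorem~\ref{thm_B}. It does not contain Theorem~\ref{thm_A}, where $X$ need not be cocompact.
We know their argument through the account in \cite{CLS2}. It involves limit operators and minimal sets at infinity,
the intrinsic rank of \cite{OR} and the rigidity of symmetric sets \cite{StS}. None of these tools appears here.

Several steps below are taken from earlier work and are proved again for completeness:
Lemma~\ref{lem_extend} is from \cite{BL}, Lemma~\ref{lem_HK} is from \cite{HK}, and
Lemmas~\ref{lem_anti} and~\ref{lem_axis} are adapted from \cite{St}.
The reflection argument in Proposition~\ref{prop_circles} is of a familiar kind, compare \cite{Ri,StS}.

\subsection{What makes the proofs short}

There are three simplifications.

\subsubsection{An inequality for parallel sets}
If $c_1,\ldots,c_n$ are lines with independent directions in an $n$-flat $F$, then the distances from any point $x$ to the parallel sets satisfy
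\[|x,P(F)|\leq |x,P(c_1)|+\ldots+|x,P(c_n)|.\]
This is a quantitative form of Stadler's observation that intersecting parallel sets produce flats \cite[Section~4]{St}.
It is proved by composing $n$ nearest point projections.
In rank $n$ it shows that the parallel sets passing near a point far from $F$ have linearly dependent directions.
For periodic $F$, a finite cover by unit balls then yields regular points.

\subsubsection{Busemann functions on an axis}
In rank 2, a branch point at infinity of a flat $F$ only provides approximate half-planes.
As in \cite{St}, we translate them along an axis and pass to a limit. The difficulty is to keep the limit from collapsing into the flat,
and this is what minimal surfaces achieve in \cite{St}.
We instead center each approximate half-plane at a point where a Busemann function is minimal on a line in $F$ parallel to the axis.
The minimum survives in the limit and prevents the collapse (Lemma~\ref{lem_half}).

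\subsubsection{Round spheres through antipodes}
For Theorem~\ref{thm_A} we show that Busemann functions depend linearly on the ideal point near a regular point.
This produces the required round spheres without the structure theory of geodesically complete spaces.
For Theorem~\ref{thm_B} we show directly that $\tits X$ is a union of round circles, so the essential Tits boundary of \cite{St} is not needed.

\subsection{Organization}

Section~\ref{sec_pre} lists the background we use. Section~\ref{sec_buildings} reduces both theorems to three properties of the Tits boundary,
and Section~\ref{sec_parallel} proves the inequality for parallel sets.
Theorem~\ref{thm_A} is proved in Section~\ref{sec_rank_n} and Theorem~\ref{thm_B} in Section~\ref{sec_rank_2}.
The last two sections are independent of each other.

\section{Preliminaries}\label{sec_pre}

We refer to \cite{BH} and \cite[Section~2]{KL} for the standard facts below.

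\subsection{Notation}

Distances are written $|x,y|$, and $B_s(x)$ is the open $s$-ball. All CAT($\kappa$) spaces are complete.
The geodesic from $x$ to $y$ is denoted by $xy$ when it is unique. A {\em line} is a complete geodesic.
Dimension means geometric dimension \cite{Kl}: discrete spaces have dimension $0$, and otherwise
$\dim Z=1+\sup_z\dim\Si_zZ$, where $\Si_zZ$ is the space of directions.

\subsection{CAT(1) spaces}

Let $Z$ be a CAT(1) space. Two points are {\em antipodes} if their distance is at least $\pi$.
If two geodesics meet at an endpoint with angle $\pi$ and have total length at most $\pi$, then their union is a geodesic.
A {\em round $m$-sphere} is a subset isometric to the unit sphere $S^m$. It contains every geodesic of length less than $\pi$ between two of its points.

\begin{lem}[{\cite[Lemma~2.1]{BL}}]\label{lem_extend}
Suppose $\dim Z\leq m$ and let $\si\subset Z$ be a round $m$-sphere. Then each point of $Z$ has an antipode in $\si$.
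Moreover, each geodesic $\eta\xi$ with $\xi\in\si$ and $0<|\eta,\xi|<\pi$ can be prolonged inside $\si$ to a geodesic of length $\pi$.
\end{lem}

\begin{proof}
For $m=0$ any two distinct points are antipodes, and the claims are clear. Let $m\geq1$.
By induction, the direction of $\eta$ in $\Si_\xi Z$ has an antipode in $\Si_\xi\si$. This gives the prolongation.
To find an antipode of a given point $\eta$, pick $\xi\in\si\setminus\{\eta\}$ and prolong $\eta\xi$ if $\xi$ is not already an antipode.
\end{proof}

\begin{lem}\label{lem_sphere}
Let $\si\subset Z$ be a round $m$-sphere, $m\geq 1$, and let $\hat\xi\in Z$ be an antipode of $\xi\in\si$.
Assume that, for some $s\in(0,\pi)$, all points of $\si$ at distance $s$ from $\xi$ have distance $\pi-s$ from $\hat\xi$.
Then $\xi$ and $\hat\xi$ lie in a round $m$-sphere.
\end{lem}

\begin{proof}
We have $|\xi,\hat\xi|=\pi$. The union of all geodesics between two points at distance $\pi$ is isometric to a spherical suspension
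with these points as poles \cite[Lemma~4.1]{Ly}. For $\xi$ and $\hat\xi$, this suspension contains the points of $\si$ at distance $s$ from $\xi$.
By the law of cosines, the meridians through these points meet the equator in a copy of $S^{m-1}$. So they form a round $m$-sphere.
\end{proof}

\begin{dfn}
Let $\dim Z=m\geq1$. A point of $Z$ is {\em regular} if one of its neighborhoods is contained in a round $m$-sphere.
The regular points form an open set $O\subset Z$.
\end{dfn}

Suppose that a ball $B=B_s(\xi)$ of $Z$ lies in a round $m$-sphere. Then
\begin{equation}\label{eq_ball}
\text{every round $m$-sphere which meets $B$ contains $B$.}
\end{equation}
Indeed, the intersection is closed in the connected $m$-manifold $B$, and it is open by invariance of domain.

\subsection{CAT(0) spaces}

Let $X$ be a locally compact CAT(0) space. It is proper, so rays, lines and flats with base points in a compact set
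subconverge by the Arzel\`a--Ascoli theorem. The ideal boundary $\geo X$ is compact in the cone topology.
The Tits metric is lower semi-continuous for this topology and turns $\geo X$ into the CAT(1) space $\tits X$.
Points at finite Tits distance are joined by a geodesic in $\tits X$. Points at Tits distance greater than $\pi$ are joined by a line in $X$,
and a line whose endpoints have Tits distance $\pi$ bounds a flat half-plane \cite[II.9.20, II.9.21]{BH}.

The Busemann function $b_\eta$ of $\eta\in\geo X$ is defined up to a constant. It is convex and $1$-Lipschitz, and it decreases with unit speed along rays to $\eta$.
The difference $b_\eta(y)-b_\eta(x)$ is continuous in $(\eta,x,y)\in\geo X\times X\times X$.
By first variation and \cite[II.9.8]{BH}, every ray $\rho$ asymptotic to a point $\zeta$ satisfies
\begin{equation}\label{eq_slope}
\lim_{t\to\infty}\frac{b_\eta(\rho(t))}{t}=-\cos\angle(\eta,\zeta),\qquad\text{where }\angle(\eta,\zeta)=\min\{|\eta,\zeta|,\pi\}.
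\end{equation}

Two flats are {\em parallel} if their Hausdorff distance is finite. The union $P(F)$ of the flats parallel to $F$ is closed and convex.
It splits as $F\times Y$, and these flats are the slices $F\times\{y\}$.
For a closed convex set $C$, the function $|\cdot,C|$ is convex and the nearest point projection $\pi_C$ is $1$-Lipschitz.
We need two facts about a line $c$.
\begin{enumerate}
\item[(P1)] If $|\cdot,C|$ is bounded on $c$, then it is constant on $c$, and $\pi_C(c)$ is a line parallel to $c$ \cite[II.2.12]{BH}.
\item[(P2)] If $|\eta,c(\pm\infty)|\leq\frac{\pi}{2}$ for both signs, then $b_\eta$ is constant on each line parallel to $c$, and
the rays from points of $c$ to $\eta$ lie in $P(c)$.
\end{enumerate}
To see (P2), note that a convex function on a ray is non-increasing if its asymptotic slope is at most $0$.
By \eqref{eq_slope}, this applies to $b_\eta$ in both directions along a parallel of $c$.
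Along rays to $\eta$ it applies to $b_{c(-\infty)}+b_{c(+\infty)}$, whose minimum set is $P(c)$.

\section{Recognizing rigid spaces at infinity}\label{sec_buildings}

For a CAT(1) space $Z$ of dimension $m\geq 1$ we consider the condition
\begin{enumerate}
\item[$(\ast)$] if $\xi$ is regular and $\hat\xi$ is an antipode of $\xi$, then some round $m$-sphere contains both points.
\end{enumerate}
The next argument is that of \cite[Proposition~3.7]{St}; see also \cite{BL}.

\begin{lem}\label{lem_anti}
If $(\ast)$ holds, then antipodes of regular points are regular.
\end{lem}

\begin{proof}
Let $\si$ be a round $m$-sphere through a regular point $\xi$ and an antipode $\hat\xi$.
By \eqref{eq_ball}, $\si$ contains $B=B_s(\xi)$ for some $s<\frac{\pi}{2}$. We show that it contains every $\zeta$ with $0<|\zeta,\hat\xi|<s$.

Prolong $\zeta\hat\xi$ inside $\si$ to a geodesic $\al$ of length $\pi$. Its endpoint $\eta$ satisfies $|\eta,\xi|=|\zeta,\hat\xi|$,
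so it lies in $B$ and is regular. Let $\si'$ be a round $m$-sphere through $\eta$ and $\zeta$. By \eqref{eq_ball} it contains $B$.
It thus contains $\zeta$ and a final piece of $\al$, hence all of $\al$, and in particular $\hat\xi$.
Each point of $\si\setminus B$ lies on a geodesic of length less than $\pi$ from $B$ to $\hat\xi$. Therefore $\si\subset\si'$.
The two spheres have the same dimension, so they agree and $\zeta\in\si$.
\end{proof}

\begin{prop}\label{prop_rec}
Let $X$ be a locally compact, geodesically complete CAT(0) space of rank $n\geq2$. Then $X$ is rigid if $Z=\tits X$ has the following properties.
\begin{enumerate}
\item $Z$ contains a regular point.
\item $Z$ satisfies $(\ast)$.
\item $Z$ is a union of round $(n-1)$-spheres.
\end{enumerate}
\end{prop}

\begin{proof}
By (3) and Lemma~\ref{lem_extend}, $Z$ is geodesically complete.
By (1) and (2), every point can be joined to a fixed regular point, so $Z$ is connected.
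If $O=Z$, then each round $(n-1)$-sphere is open and closed. In this case $Z$ is a round sphere of positive dimension, hence a non-trivial join.
If $O\neq Z$, then Lemma~\ref{lem_anti} allows us to apply Theorem~\ref{thm_lytchak} to $Z\setminus O$.
So $Z$ is a non-trivial join or a spherical building.

Since $X$ is geodesically complete, a join decomposition of $Z$ comes from a product decomposition of $X$ \cite[Proposition~2.3.7]{KL}.
A spherical building of positive dimension which is not a join carries a thick irreducible building structure \cite[Sections~3.3 and~3.7]{KL},
and then Theorem~\ref{thm_leeb} applies.
\end{proof}

\section{Distances to parallel sets}\label{sec_parallel}

Throughout this section $X$ is a locally compact CAT(0) space. We say that lines $c_1,\ldots,c_n$ {\em span} an $n$-flat $F$
if they lie in $F$ and have linearly independent directions.

\begin{lem}\label{lem_parallel}
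If $c_1,\ldots,c_n$ span the $n$-flat $F$, then every $x\in X$ satisfies
\[|x,P(F)|\leq\sum_{i=1}^n|x,P(c_i)|.\]
\end{lem}

\begin{proof}
Let $\pi_i$ be the nearest point projection to $P(c_i)$. Since $c_j\subset F\subset P(c_i)$, the distance to $P(c_i)$ is bounded on
each line parallel to $c_j$. So (P1) gives
\[\pi_i(P(c_j))\subset P(c_j)\quad\text{for all }i,j.\]
Put $x_0=x$ and $x_i=\pi_i(x_{i-1})$. Then $x_n$ lies in every $P(c_i)$, and
\[|x,x_i|\leq|x,\pi_i(x)|+|\pi_i(x),\pi_i(x_{i-1})|\leq|x,P(c_i)|+|x,x_{i-1}|.\]

It remains to recall why $\bigcap_iP(c_i)\subset P(F)$. This is trivial for $n=1$.
For $n\geq2$ write $P(c_1)=\R\times Y$ and $F=\R\times F'$. The lines $c_2,\ldots,c_n$ project to lines $c_2',\ldots,c_n'$ which span $F'$.
Let $(t,y)$ be a point of the intersection and let $i\geq 2$. By (P1), the parallel of $c_i$ through $(t,y)$ stays in $P(c_1)$.
It projects to a parallel of $c_i'$ through $y$. By induction, $y$ lies in a flat $F''\subset Y$ parallel to $F'$, and $\R\times F''$ is parallel to $F$.
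\end{proof}

\begin{cor}\label{cor_parallel}
Suppose that $X$ has rank $n$ and let $K\subset X$ be compact. There is a constant $D=D(K)\geq0$ such that
\[|x,F|\leq D+\sum_{i=1}^n|x,P(c_i)|\]
for all $x\in X$, all $n$-flats $F$ meeting $K$ and all lines $c_1,\ldots,c_n$ spanning $F$.
\end{cor}

\begin{proof}
It suffices to find $D$ such that $P(F)$ lies within distance $D$ of $F$ for all these flats.
If there is none, then for every $k$ there is an isometric embedding $\R^n\times[0,k]\to X$ sending the origin into $K$.
A subsequence converges to a flat half-space of dimension $n+1$. Its Tits boundary has dimension $n$, whereas $\dim\tits X=n-1$.
\end{proof}

\section{Rigidity from a periodic $n$-flat}\label{sec_rank_n}

In this section $X$ is a locally compact CAT(0) space of rank $n\geq2$.

\subsection{Regular points at infinity of a periodic flat}

Let $F\subset X$ be a periodic $n$-flat and $\si=\tits F$. By Bieberbach's theorem, some group $\La$ of isometries of $X$
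acts cocompactly on $F$ by translations. It fixes $\si$ pointwise. Choose a compact set $K\subset F$ with $\La K=F$, put $R=D(K)+n+1$, and consider the compact set
\[N=\{x\in X:\ |x,F|=R,\ \pi_F(x)\in K\}.\]
For $\xi\in\si$, let $P_\xi$ be the parallel set of the lines in $F$ asymptotic to $\xi$.

\begin{lem}[{cf.\ \cite[Lemma~2.3.1]{HK}}]\label{lem_HK}
If $\xi\in\si$ is not regular, then $P_\xi$ meets $N$.
\end{lem}

\begin{proof}
There are points $\xi_k\notin\si$ with $|\xi_k,\xi|\to0$. Let $\rho_k$ be the ray from a fixed point $o\in F$ to $\xi_k$.
The convex function $|\rho_k(t),F|$ vanishes at $0$ but not identically, so it takes the value $R$ at some time $t_k$.
The rays $\rho_k$ converge to a ray in $F$, hence $t_k\to\infty$.

Choose $\la_k\in\La$ with $\la_k\rho_k(t_k)\in N$. The geodesics $t\mapsto\la_k\rho_k(t_k+t)$ subconverge to a line $c$ with $c(0)\in N$.
The negative half of $c$ stays within distance $R$ of $F$. The positive half is asymptotic to $\xi$, because $|\la_k\xi_k,\xi|=|\xi_k,\xi|\to0$.
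By (P1), $c$ is parallel to a line in $F$. Thus $c\subset P_\xi$.
\end{proof}

The next statement is due to Stadler \cite{StI}. It contains the third theorem in the introduction of \cite{St},
by which a dense subset of $\si$ is open in $\tits X$.

\begin{thm}\label{thm_regular}
The non-regular points of $\si$ are covered by finitely many great $(n-2)$-spheres.
\end{thm}

\begin{proof}
Cover $N$ by finitely many balls $B_1(x_j)$ with $x_j\in N$, and put
\[A_j=\{\xi\in\si:\ |x_j,P_\xi|\leq1\}.\]
By Lemma~\ref{lem_HK}, these sets cover the non-regular points of $\si$. If $A_j$ contained $n$ linearly independent directions of $F$, then
Corollary~\ref{cor_parallel} would give $R=|x_j,F|\leq D(K)+n$. So each $A_j$ lies in a great $(n-2)$-sphere.
\end{proof}

\subsection{Linearity of Busemann functions}

In a symmetric space or Euclidean building, Busemann functions depend linearly on the ideal point within a chamber.
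The proof below derives this near a regular point from the CAT(0) inequality.
The statement is \cite[Lemma~3.6]{St}; for a related criterion under a geometric action see \cite[Lemma~3]{CLS2}.

\begin{lem}\label{lem_linear}
If every ray in $X$ lies in an $n$-flat, then $\tits X$ satisfies $(\ast)$.
\end{lem}

\begin{proof}
Let $\xi$ be regular and choose $s<\frac{\pi}{2}$ such that $B=B_s(\xi)$ lies in a round $(n-1)$-sphere.
Identify this sphere with $S^{n-1}\subset\R^n$, and let $C=\{r\eta:\ r>0,\ \eta\in B\}$ be the open convex cone over $B$.
For $x\in X$ let $e_x(r\eta)$ be the point at distance $r$ from $x$ on the ray $x\eta$.
The ray $x\xi$ lies in an $n$-flat, whose boundary contains $B$ by \eqref{eq_ball}. Hence $e_x:C\to X$ is an isometric embedding for every $x$.

By the CAT(0) inequality, the function $v\mapsto|y,e_x(v)|^2-\|v\|^2$ is convex on $C$ for all $x,y\in X$. Writing $v=r\eta$, we conclude that
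\[h_{x,y}(v):=r\cdot\big(b_\eta(y)-b_\eta(x)\big)=\lim_{t\to\infty}\frac{|y,e_x(tv)|^2-\|tv\|^2}{2t}\]
is convex in $v$. The same holds for $h_{y,x}=-h_{x,y}$. Thus $h_{x,y}$ is affine.

Let $\hat\xi$ be an antipode of $\xi$ and $\rho$ the ray from $x$ to $\hat\xi$. By \eqref{eq_slope},
\[h(v):=\lim_{t\to\infty}\frac{h_{x,\rho(t)}(v)}{t}=-r\cos\angle(\eta,\hat\xi).\]
This function is affine and satisfies $h(v)\leq\|v\|$, with equality at the interior point $v=\xi$ of $C$.
So it is the tangent of the norm at $\xi$, that is, $h(v)=\langle\xi,v\rangle$.
This means $|\eta,\hat\xi|=\pi-|\eta,\xi|$ for all $\eta\in B\setminus\{\xi\}$, and Lemma~\ref{lem_sphere} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_A}]
By geodesic completeness every ray extends to a line, and so lies in an $n$-flat. This gives property (3) of Proposition~\ref{prop_rec}.
Property (1) follows from Theorem~\ref{thm_regular} and property (2) from Lemma~\ref{lem_linear}.
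\end{proof}

\section{Rigidity in rank 2}\label{sec_rank_2}

In this section $X$ is a locally compact CAT(0) space with a geometric action of a group $\Ga$, and $Z=\tits X$ has dimension $1$ and diameter $\pi$.
In particular, any two points of $Z$ are joined by a geodesic. The spaces of directions of $Z$ are discrete, so all angles in $Z$ are $0$ or $\pi$.

\subsection{Branch points}

Let $\si\subset Z$ be a round circle. We call $\xi\in\si$ a {\em branch point} of $\si$ if some geodesic starting at $\xi$ is {\em transversal},
meaning that it makes angle $\pi$ with both directions of $\si$. By \eqref{eq_ball}, branch points are not regular.
Conversely, if $\zeta\notin\si$ is close to $\si$, then a shortest geodesic from $\si$ to $\zeta$ makes angles at least $\frac{\pi}{2}$ with $\si$
and is therefore transversal. Hence {\em the non-regular points of $\si$ form the closure of the set of branch points}.

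\begin{lem}\label{lem_branch}
Let $\xi$ be a branch point of $\si$ and $\hat\xi$ its antipode in $\si$. For all $r\in(0,\pi)$ and $\eps>0$ there is a point $\eta\in Z$ with
\[|\eta,\xi|=r\quad\text{and}\quad|\eta,\hat\xi|\leq\pi-r+\eps\]
which is an antipode of both points of $\si$ at distance $\pi-r$ from $\xi$.
\end{lem}

\begin{proof}
On a transversal geodesic at $\xi$ choose $\zeta$ with $0<|\xi,\zeta|<\min\{\eps,r,\pi-r\}$. Let $\al$ be a geodesic from $\zeta$ to $\hat\xi$.
Its length is at most $\pi$, so it avoids $\xi$. Choose $\eta\in\al$ with $|\eta,\xi|=r$. Then $|\eta,\hat\xi|\leq\pi-|\zeta,\eta|\leq\pi-r+\eps$.

If $\angle_\xi(\zeta,\eta)=\pi$, then $\zeta\xi\cup\xi\eta$ is the unique geodesic from $\zeta$ to $\eta$, contrary to $\xi\notin\al$.
So this angle vanishes and $\xi\eta$ is transversal. Following $\eta\xi$ by either arc of $\si$ of length $\pi-r$ gives a geodesic of length $\pi$.
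\end{proof}

\subsection{A flat along an axis}

The following is a variant of \cite[Lemma~6.4]{St}.

\begin{lem}\label{lem_axis}
There is a $2$-flat in $X$ which contains a line parallel to an axis of an axial element of $\Ga$.
\end{lem}

\begin{proof}
Since $X$ is unbounded, $\Ga$ contains an axial element $\ga$ \cite[Theorem~11]{Sw}. Let $g$ be an axis and write $P(g)=\R\times Y$.
As $Z$ has diameter $\pi$, the line $g$ bounds a flat half-plane $H$. A ray $\rho\subset H$ which starts on $g$ and is orthogonal to $g$ defines a point $\mu\in\tits Y$.
The suspension $\tits P(g)$ of $\tits Y$ has dimension $1$, so distinct points of $\tits Y$ have infinite distance.
If there are two such points, then $Y$ contains a line, whose product with $\R$ is the required flat.

Otherwise $\ga$ fixes $\mu$, and its displacement is bounded along $\rho$. Choose $\ga_k\in\Ga$ such that the points $y_k=\ga_k\rho(k)$ stay in a compact set.
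The elements $\ga_k\ga\ga_k^{-1}$ move $y_k$ by a bounded amount. By proper discontinuity, along a subsequence they all equal one element $\ga'$.
The lines $\ga_kg$ are axes of $\ga'$, hence parallel to a fixed axis $g'$.
The pointed half-planes $(\ga_kH,y_k)$ subconverge to a $2$-flat, and the parallels of $g'$ through $y_k$ subconverge to a parallel of $g'$ in this flat.
\end{proof}

\subsection{Regular points near the endpoint of an axis}

Fix an axial element $\ga\in\Ga$ with axis $g$, a $2$-flat $F$, and a line $c\subset F$ parallel to $g$. Put $\si=\tits F$.
Since $c$ has bounded distance from $g$, there is a compact set $K\subset X$ into which each point of $c$ can be moved by a power of $\ga$.

The next lemma takes the place of the Half-Plane Lemma of \cite{St}.

\begin{lem}\label{lem_half}
Let $\xi$ be a branch point of $\si$ with $\theta=|\xi,c(+\infty)|\in(0,\pi)$. Then there exist
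\begin{itemize}
\item a $2$-flat $F'$ with lines $c',l'\subset F'$ which cross at angle $\theta$ in a point $p\in K$, where $c'$ is parallel to $g$;
\item a ray $\rho\subset P(l')$ starting at $p$ with $|\rho(t),F'|=t$ for all $t\geq0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\hat\xi$ be the antipode of $\xi$ in $\si$. Lemma~\ref{lem_branch} provides points $\eta_k$ with
\[|\eta_k,\xi|=\frac{\pi}{2}\quad\text{and}\quad|\eta_k,\hat\xi|\leq\frac{\pi}{2}+\frac1k\]
which are antipodal to both points of $\si$ at distance $\frac{\pi}{2}$ from $\xi$.
Each endpoint of $c$ differs from $\xi$ and $\hat\xi$, so it has distance less than $\frac{\pi}{2}$ from one of these two points.
Therefore $|\eta_k,c(\pm\infty)|>\frac{\pi}{2}$. By \eqref{eq_slope}, $b_{\eta_k}$ tends to $+\infty$ at both ends of $c$.
Let $p_k\in c$ be a point where $b_{\eta_k}|_c$ is minimal, and let $l_k\subset F$ be the line through $p_k$ from $\hat\xi$ to $\xi$.

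Choose powers $\ga_k$ of $\ga$ with $\ga_kp_k\in K$. After passing to a subsequence,
\[\ga_k(F,c,l_k,p_k,\eta_k)\to(F',c',l',p,\eta),\]
where the last entry converges in the cone topology. The lines $c'$ and $l'$ cross at $p$ with angle $\theta$.
All lines $\ga_kc$ have the same distance from $g$, so $c'$ is parallel to $g$.
By continuity, $b_\eta|_{c'}$ is minimal at $p$. By lower semi-continuity, $|\eta,l'(\pm\infty)|\leq\frac{\pi}{2}$.

Now (P2) shows that the ray $\rho$ from $p$ to $\eta$ lies in $P(l')$, and that $b_\eta$ is constant on the parallels of $l'$.
Every parallel of $l'$ in $F'$ meets $c'$. Hence $b_\eta\geq b_\eta(p)$ on all of $F'$.
Since $b_\eta$ is $1$-Lipschitz and $b_\eta(\rho(t))=b_\eta(p)-t$, we obtain $|\rho(t),F'|=t$.
\end{proof}

As in \cite[Section~6]{St}, we now let the angle tend to zero.

\begin{prop}\label{prop_regular}
The branch points of $\si$ do not accumulate at $c(+\infty)$. In particular, $\si$ contains regular points.
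\end{prop}

\begin{proof}
Otherwise Lemma~\ref{lem_half} yields data $(F_k,c_k,l_k,p_k,\rho_k)$ with positive angles $\theta_k\to0$.
Put $D=D(K)$ and $x_k=\rho_k(D+1)$. The lines $c_k$ and $l_k$ span $F_k$, and we have $P(c_k)=P(g)$ and $x_k\in P(l_k)$.
So Corollary~\ref{cor_parallel} gives
\[D+1=|x_k,F_k|\leq D+|x_k,P(g)|.\]
Pass to a subsequence such that $x_k\to x$ and the pointed lines $(c_k,p_k)$ converge. Then $|x,P(g)|\geq1$, and the limit line $c_\infty$ is parallel to $g$.
Since $\theta_k\to0$, the lines $l_k$ converge to $c_\infty$ as well.
The parallel of $l_k$ through $x_k$ stays within distance $D+1$ of $l_k$. These parallels therefore subconverge to a parallel of $c_\infty$ through $x$.
Thus $x\in P(g)$, which is absurd.
\end{proof}

\subsection{The Tits boundary is a union of circles}

\begin{lem}\label{lem_circle}
Let $\tau\subset Z$ be a round circle and $\xi\in\tau$. Assume that all points of $\tau\setminus\{\xi\}$ close to $\xi$ are regular.
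Then every antipode $\hat\xi$ of $\xi$ lies on a round circle through $\xi$. In particular, $Z$ satisfies $(\ast)$.
\end{lem}

\begin{proof}
Let $s>0$ be small and let $\eta$ be either point of $\tau$ at distance $s$ from $\xi$.
The open arc $J=\xi\eta\setminus\{\xi,\eta\}$ consists of regular points. By \eqref{eq_ball} it is open in $Z$, and its boundary is $\{\xi,\eta\}$.
A geodesic from $\zeta\in J$ to $\hat\xi$ has length at most $\pi$ and so avoids $\xi$. It must leave $J$ through $\eta$, whence
$|\zeta,\hat\xi|=|\zeta,\eta|+|\eta,\hat\xi|$. Letting $\zeta\to\xi$ gives $|\eta,\hat\xi|=\pi-s$. Now apply Lemma~\ref{lem_sphere}.
\end{proof}

\begin{prop}\label{prop_circles}
Every point of $Z$ lies on a round circle.
\end{prop}

\begin{proof}
Let $\si$ be the circle of Proposition~\ref{prop_regular}, so that $O\cap\si$ is a non-empty open subset of $\si$.
Consider the reflection of $\si$ in one of its branch points. By Lemma~\ref{lem_branch}, any two points which it interchanges have a common antipode.
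By Lemmas~\ref{lem_circle} and~\ref{lem_anti}, antipodes of regular points are regular. Hence the reflection preserves $O\cap\si$.

If $\si$ had infinitely many branch points, then products of two such reflections would include rotations by arbitrarily small non-zero angles.
This would force $O\cap\si=\si$, although branch points are not regular.
So $\si$ has finitely many branch points, and all its other points are regular.
Consequently Lemma~\ref{lem_circle} applies at every point of $\si$. By Lemma~\ref{lem_extend}, every point of $Z$ has an antipode in $\si$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_B}]
Proposition~\ref{prop_regular}, Lemma~\ref{lem_circle} and Proposition~\ref{prop_circles} give properties (1), (2) and (3) of Proposition~\ref{prop_rec}.
\end{proof}

\end{document}
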